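\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Zt}{\mathscr{Z}}
\newcommand{\Wt}{\mathscr{W}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Nowhere solvable Lorentzian systems]{Nowhere solvable Lorentzian systems\\ of complex vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
\subsection*{History and motivation}
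A formally integrable system of independent complex vector fields with real
analytic coefficients has as many independent local solutions as its rank
allows. With smooth coefficients this can fail completely. After Lewy's
inhomogeneous equation without solutions \cite{L57}, Nirenberg \cite{Nir74}
found a smooth vector field $L$ in $\R^3$ for which the solutions of $Lu=0$
near the origin are constant. Jacobowitz and Tr\`eves \cite{JT82,JT83} showed
that this behaviour is typical in dimension three, and used a category argument
to obtain it at all points simultaneously. A single vector field in higher
dimension was treated by Meziani \cite{mez93} and by Hill and Nacinovich
\cite[Theorem 1.1]{HN13}: generically, all local solutions of class
$\mathcal{C}^{1+\epsilon}$ are locally constant. Three dimensional non
embeddable structures which retain one solution, or a closed section of the
canonical bundle, were found by Rosay \cite{R89} and by Curry \cite{C26},
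respectively.

For $CR$ structures of $CR$ dimension $n\geq2$, a perturbation has to preserve
formal integrability, and the outcome depends on the Levi form. Strictly
pseudoconvex structures of hypersurface type with $n\geq3$ are locally
embeddable \cite{K82,Ak87}. The counterexamples that concern us are
\emph{Lorentzian}: some scalar Levi form has one positive and $n-1$ negative
eigenvalues. In $CR$ codimension $k=1$ they go back to \cite{JT82,JT83a} and,
in twistor theory, to \cite{P83}. LeBrun \cite{LB84} proved that the five
dimensional twistor $CR$ manifold of a conformal $3$-manifold is locally
embeddable only if it is real analytic, and Hill \cite{H91} showed that the
Newlander--Nirenberg theorem may fail at a boundary point. Some structures
with $k>1$ were considered in \cite{mez93}.

The most general results known to us for arbitrary type $(n,k)$ are those of
Hill and Nacinovich \cite{HN13}. Given a structure which is Lorentzian at
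$p_0$, they modify it near $p_0$, keeping its Taylor series at $p_0$, so that
the differentials $du(p_0)$ of all $\mathcal{C}^1$ solutions lie in one complex
line \cite[\S3]{HN13}. They obtain $du(p_0)=0$ when $k=1$, or when there is a
$CR$ map, with a suitable singularity, to a minimal $CR$ manifold of type
$(n,k-1)$ \cite[\S\S4,5]{HN13}. They also perturb the compact Lorentzian
quadric so that local embeddability fails along a hyperplane section
\cite[\S6]{HN13}.

These conclusions concern a single point, or a submanifold of codimension two,
and it is noted in \cite{HN13} that they are weaker than those for one
equation. For $k=1$ the idea of passing from one point to all points goes back
to \cite{JT83a}, a paper which has to be read with its erratum \cite{JT13}.
Brinkschulte and Hill \cite{BH17} relate the problem met there to the
difficulty of giving compact support to a formally integrable perturbation.
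They construct Lorentzian hypersurfaces whose non embeddable points lie in a
small compact set.

\subsection*{Contents of the paper}
We show that Lorentzian systems can be as far from solvable as a single
equation. Our main result is Theorem~\ref{thm:main}. \emph{If a $CR$ structure
of any type $(n,k)$ is Lorentzian at $p_0$, then there is a $CR$ structure on a
neighborhood $U$ of $p_0$, with the same Taylor series at $p_0$, for which
every distribution solution, on every connected open subset of $U$, is
constant.} No minimality and no auxiliary $CR$ map are needed. If the given
structure is locally embeddable, the new one can be taken arbitrarily
$\Ci$-close to it on a fixed $U$. For each $r<n+k$, one can also arrange that
exactly $r$ independent solutions survive near every point.

We do not try to give the perturbations small support. Instead we keep fixed
the $CR$ structure of the level sets of one $CR$ function $z_1$, chosen so that
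the Levi form is definite on them, and replace each $dz_j$ by
$dz_j-a_j\,d\bar z_1$. The result is formally integrable whenever the $a_j$ are
$CR$ along these level sets. This is a \emph{linear} condition, and it is
satisfied by functions peaking at any point.

Several ingredients are borrowed. Perturbations of a similar shape, with a
characteristic coordinate in place of $z_1$ and with special coefficients, are
used in \cite[\S4]{HN13}, and deformations which are holomorphic along the
fibers of a map to a curve are familiar in twistor theory. The use of category
comes from \cite{JT83}; we combine it with Fort's theorem on semicontinuous
set valued maps \cite{F51}. The pairing of two concentrated exponentials is
H\"ormander's method \cite{Ho60}, which Andreotti, Fredricks and Nacinovich
\cite{AFN81} applied to the tangential Cauchy--Riemann complex. We superpose
such exponentials along a $k$-dimensional submanifold, and this is what allows
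us to treat distribution solutions.

In \S\ref{s1} we fix the notation and construct peak functions. In \S\ref{s2}
we show that, for a generic member of a continuous family of systems, all
solutions persist under small perturbations. In \S\ref{s3} we prove that, at a
Lorentzian point, a solution which persists is annihilated by the directions in
which we perturb. The main theorem follows in \S\ref{s4}. In \S\ref{s5} we
extend \cite[Theorem 1.1]{HN13} from $\mathcal{C}^{1+\epsilon}$ solutions to
distributions. In \S\ref{s6} we perturb the compact Lorentzian quadric so that
no open subset carries a $CR$ distribution which is not locally constant. The
new structure bounds a compact complex manifold for which the
Newlander--Nirenberg theorem fails at every boundary point.

\section{$CR$ structures and peak phases}\label{s1}
\subsection{Notation}
Manifolds are smooth and second countable, and $M$ has dimension $m$. A
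\emph{system} on $M$ is a sheaf $\Zt$ of $\Ci$-modules of smooth complex vector
fields. A \emph{solution} of $\Zt$ on an open set is a Schwartz distribution
$u$ with $Zu=0$ for all local sections $Z$ of $\Zt$.

A \emph{$CR$ structure of type $(n,k)$}, where $m=2n+k$, is the system of
sections of a subbundle $\mathbf{Z}M\subset\C TM$ of rank $n$, closed under
brackets, with $\mathbf{Z}M\cap\overline{\mathbf{Z}M}=0$. We put $\nu=n+k$. Let
$HM$ be the bundle of real parts of the vectors of $\mathbf{Z}M$, and
$H^0(\Zt)\subset T^*M$ its annihilator. The \emph{Levi form} at
$\xi\in H^0_p(\Zt)$ is the Hermitian form
\begin{equation*}
\Lf_\xi(Z,Z')=i\,\xi([Z,\bar Z'])\quad\text{on }\mathbf{Z}_pM .
\end{equation*}
As in \cite{HN13}, $\Zt$ is \emph{Lorentzian} at $p$ if, for some
$\xi\in H^0_p(\Zt)$, this form has one positive and $n-1$ negative eigenvalues.
This implies $n,k\geq1$. If $\Wt\subset\Zt$ is a second $CR$ structure, then
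$H^0(\Zt)\subset H^0(\Wt)$, and the Levi form of $\Wt$ at $\xi\in H^0(\Zt)$ is
the restriction of that of $\Zt$.

A \emph{$CR$-chart} consists of $\nu$ smooth solutions with linearly
independent differentials. If there is one near $p$, the structure is
\emph{locally $CR$-embeddable} at $p$. We say \emph{flat} for ``vanishing to
infinite order''.

In local coordinates, the pairing $\langle\,,\rangle$ and the transposes
${}^tL$ are bilinear and refer to Lebesgue measure. For a relatively compact
open subset $B$ of a coordinate patch and an integer $N\geq0$, $\Hs^{-N}(B)$ is
the dual of the Sobolev space $\Hs^N_0(B)$; the norms are $\|\cdot\|_{-N}$ and
$\|\cdot\|_N$. The parameter $\lambda$ runs through the positive integers, and
$O(\lambda^{-\infty})$ means $O(\lambda^{-j})$ for all $j$.

\subsection{Formal solutions}
We need a standard variant of \cite[Lemma 2.5]{HN13}, with a submanifold in
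place of a point.

\begin{lem}\label{lem:formal}
Let $\Zt$ be a $CR$ structure of type $(n,k)$, with a frame $L_1,\dots,L_n$
near $p$, and let $S$ be a submanifold through $p$ with
$T_pS\oplus H_pM=T_pM$. Near $p$ there is a $CR$ structure $\Zt'$ having a
$CR$-chart $z_1,\dots,z_\nu$ and a frame $L'_1,\dots,L'_n$ such that each
$L'_j-L_j$ is flat on $S$.
\end{lem}
\begin{proof}
Since $\mathbf{Z}_pM\cap\C T_pS=0$, among $2n$ real defining functions of $S$
there are $n$, say $t_1,\dots,t_n$, whose differentials are independent on
$\mathbf{Z}_pM$. Complete them to coordinates $(t,x)\in\R^n\times\R^\nu$. Then
$\Zt$ has a frame of the form
$Z_j=\partial/\partial t_j+\sum_l a_{jl}\,\partial/\partial x_l$, and these
fields commute by formal integrability. By Borel's theorem there are smooth
functions $z_l$ with
\begin{equation*}
z_l-\sum_{|\alpha|\leq h}\frac{(-t)^\alpha}{\alpha!}\,Z^\alpha x_l
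=O(|t|^{h+1})\quad\text{for all }h .
\end{equation*}
When $Z_j$ is applied to the sum, all terms cancel except for some which are
$O(|t|^h)$. So $Z_jz_l$, and hence $L_jz_l$, is flat on $\{t=0\}\supset S$. As
$z_l=x_l$ for $t=0$, the $dz_l$ are independent near $p$. Choose vector fields
$Y_l$ with $Y_lz_i=\delta_{li}$, and set $L'_j=L_j-\sum_l(L_jz_l)Y_l$. Near
$p$ these fields span the annihilator of $dz_1,\dots,dz_\nu$, which is the
required structure.
\end{proof}

\subsection{Peak phases}
\begin{dfn}
Let $U$ be a coordinate patch and $\Gamma$ a submanifold of $T^*U$. A function
$\Phi\in\Ci(U\times\Gamma)$ is a \emph{peak phase} if there is $c>0$ such that,
for all $x\in U$ and all $\xi\in\Gamma$, with base point $q$,
\begin{equation}\label{eq:peak}
\Phi(q,\xi)=0,\qquad d_x\Phi(q,\xi)=-i\xi,\qquad
\re\Phi(x,\xi)\geq c|x-q|^2 .
\end{equation}
A \emph{$\Phi$-sequence} is a sequence of functions
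\begin{equation}\label{eq:seq}
b_\lambda(x)=\int_\Gamma e^{-\lambda\Phi(x,\xi)}\,d\mu_\lambda(\xi),
\end{equation}
where the $\mu_\lambda$ are complex measures, supported in a fixed compact
subset of $\Gamma$, whose total variations are $O(\lambda^{-\infty})$.
\end{dfn}
Because $\re\Phi\geq0$, all derivatives of $b_\lambda$ are
$O(\lambda^{-\infty})$ on compact sets. A vector field annihilating all the
$\Phi(\cdot,\xi)$ also annihilates $b_\lambda$.

\begin{lem}\label{lem:peak}
Let $\Wt$ be a $CR$ structure of $CR$ dimension $\ell\geq0$, locally
$CR$-embeddable at $p$. Assume that its Levi form at $\xi_0\in H^0_p(\Wt)$ is
negative definite (no condition if $\ell=0$). Then there are open neighborhoods
$U$ of $p$ in $M$ and $\Gamma$ of $\xi_0$ in $H^0(\Wt)$, and a peak phase $\Phi$
on $U\times\Gamma$, such that every $\Phi(\cdot,\xi)$ is a solution of $\Wt$.
\end{lem}
\begin{proof}
Let $F=(F_1,\dots,F_{m-\ell})$ be a $CR$-chart. Each $\xi\in H^0_q(\Wt)$ is
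uniquely written as $\xi=\sum_j\alpha_j(\xi)\,dF_j(q)$, with smooth
$\alpha_j$. Put
\begin{equation*}
\Phi^0(x,\xi)=-i{\sum}_j\alpha_j(\xi)\big(F_j(x)-F_j(q)\big),\qquad
f=\re\Phi^0(\cdot,\xi_0).
\end{equation*}
Then $df(p)=0$. For $W\in\Wt$ with $W(p)\neq0$, we have $W\Phi^0=0$ and
$\bar W\overline{\Phi^0}=0$, so that
\begin{equation*}
2\,W\bar Wf(p)=[W,\bar W]\Phi^0(p,\xi_0)=-\Lf_{\xi_0}(W,W)>0 .
\end{equation*}
Take linear coordinates $(w,\tau)\in\C^\ell\times\R^{m-2\ell}$ on $T_pM$ in
which the fiber of $\Wt$ is spanned by the $\partial/\partial\bar w_j$. The
quadratic part of $f$ at $p$ is $h(w)+\re P_0(w,\tau)$, where $h$ is a positive
definite Hermitian form and $P_0$ is a complex quadratic form in $w,\tau$. The
$w_j$ and $\tau_l$ span the same space as the $dF_j(p)$. Hence there is a
holomorphic quadratic form $P$ with $P\circ dF(p)=\sum_l\tau_l^2-P_0$. Set
\begin{equation*}
\Phi(x,\xi)=\Phi^0(x,\xi)+P\big(F(x)-F(q)\big).
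\end{equation*}
This is a solution of $\Wt$ and satisfies the two equalities in
\eqref{eq:peak}. The quadratic part of $\re\Phi(\cdot,\xi_0)$ at $p$ is
$h(w)+|\tau|^2$. So the Hessian of $\re\Phi$ in $x$ is uniformly positive
definite near $(p,\xi_0)$, and Taylor's formula at $q$ gives the inequality on
a small coordinate ball.
\end{proof}

\section{Persistence and traces of solutions}\label{s2}
This section contains two facts on general systems, which do not involve the
Levi form.

\subsection{Generic persistence}
Let $\mathcal{U}$ be an open subset of a Fr\'echet space. A subset is
\emph{residual} if its complement is of first category; it is then dense. A
family $(\Zt^a)_{a\in\mathcal{U}}$ of systems on $M$ is \emph{continuous} if,
whenever $a_\lambda\to a$, each section of $\Zt^a$ is locally a $\Ci$ limit of
sections of the $\Zt^{a_\lambda}$.

\begin{dfn}
A solution $u$ of $\Zt^a$, defined near $p$, is \emph{persistent} at $p$ if
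there are a coordinate ball $B\ni p$ and an integer $N$ with the following
property. For every sequence $a_\lambda\to a$ in $\mathcal{U}$, there are
solutions $u_\lambda$ of $\Zt^{a_\lambda}$ on $B$ which converge weakly to $u$
in $\Hs^{-N}(B)$.
\end{dfn}
The ball $B$ can always be replaced by a smaller one. The next lemma is an
instance of Fort's theorem \cite{F51}, and we include the proof.

\begin{lem}\label{lem:fort}
For a continuous family, there is a residual set of $a\in\mathcal{U}$ such that
every local solution of $\Zt^a$ is persistent at every point of its domain.
\end{lem}
\begin{proof}
Fix $B$ in a countable basis of coordinate balls, and fix $N$. The closed unit
ball $\mathbb{B}$ of $\Hs^{-N}(B)$, with the weak topology, is a compact metric
space. Let $\mathbb{S}(a)\subset\mathbb{B}$ be the set of solutions of $\Zt^a$
lying in $\mathbb{B}$. It contains $0$. By continuity of the family, the set
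$\{(a,u)\mid u\in\mathbb{S}(a)\}$ is closed. Therefore, for $v\in\mathbb{B}$,
the function
\begin{equation*}
f_v(a)=\operatorname{dist}(v,\mathbb{S}(a))
\end{equation*}
is lower semicontinuous. Its points of discontinuity lie on the boundaries of
the closed sets $\{f_v\leq t\}$, $t\in\mathbb{Q}$, and thus form a set of first
category. Let $v$ run through a countable dense subset of $\mathbb{B}$. Since
$|f_v-f_{v'}|\leq\operatorname{dist}(v,v')$, we get a residual set of $a$ at
which all the $f_v$, $v\in\mathbb{B}$, are continuous. For such an $a$, and
$u\in\mathbb{S}(a)$, $a_\lambda\to a$, we have $f_u(a_\lambda)\to0$. So $u$ is
a weak limit of elements $u_\lambda\in\mathbb{S}(a_\lambda)$.

Now intersect these residual sets over all $B$ and $N$. This proves the lemma,
because a distribution defined near $p$ has a non zero multiple in the unit
ball of $\Hs^{-N}(B)$, for some $N$ and some ball $B\ni p$ of the basis.
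\end{proof}

\subsection{Traces on non characteristic submanifolds}
Let $\Omega=\Omega'\times\Omega''\subset\R^d_y\times\R^{m-d}_s$ be a product of
balls centered at $0$, and denote the dual variables by $(\eta,\tau)$. Let
$L_1,\dots,L_n$ be smooth complex vector fields near $\bar\Omega$ such that
\begin{equation}\label{eq:nonchar}
\text{at each point, no real covector $\eta\cdot dy\neq0$ annihilates all the
$L_j$.}
\end{equation}
We say that a sequence $G_\lambda\in\Ci_0(\Omega)$ \emph{concentrates to}
$\phi\in\Ci_0(\Omega'')$ if
\begin{itemize}
\item[(a)] each derivative of $G_\lambda$ is bounded by a constant times a
power of $\lambda$;
\item[(b)] $\sup_\lambda\|\partial_s^\alpha G_\lambda\|_{L^1}<\infty$ for every
$\alpha$;
\item[(c)] $\int G_\lambda\psi\,dy\,ds\to\int\phi(s)\psi(0,s)\,ds$ for every
$\psi\in\Ci(\R^m)$.
\end{itemize}

\begin{lem}\label{lem:trace}
Assume \eqref{eq:nonchar}. Let $Y$ be a smooth vector field with compact
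support in $\Omega$, and let $u\in\Hs^{-N}(\Omega)$ satisfy $L_ju=0$ for all
$j$. Then $Yu$ is a continuous function of $y$ with values in the distributions
of $s$.

Suppose moreover that $u_\lambda\to u$ weakly in $\Hs^{-N}(\Omega)$, that
$\|L_ju_\lambda\|_{-N-1}=O(\lambda^{-\infty})$ for all $j$, and that
$G_\lambda$ concentrates to $\phi$. Then
\begin{equation*}
\langle Yu_\lambda,G_\lambda\rangle\longrightarrow
\langle Yu(0,\cdot),\phi\rangle .
\end{equation*}
\end{lem}
\begin{proof}
Let $P=\sum_j\bar L_jL_j$. By \eqref{eq:nonchar} there is $\delta>0$ such that
the principal symbol of $P$ has no zeros on the set $C$ of non zero covectors
over $\supp Y$ with $|\tau|\leq2\delta|\eta|$. The microlocal parametrix
construction \cite[\S18.1]{Ho85} gives a properly supported pseudodifferential
operator $E_0$, of order $-2$, such that the symbol of $I-E_0P$ is of order
$-\infty$ on a conic neighborhood of $C$. Thus
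\begin{equation*}
Y=EP+T,\qquad\text{with}\quad E=YE_0,\quad T=Y(I-E_0P).
\end{equation*}
The kernels of $E$ and $T$ have compact support in $\Omega\times\Omega$. The
operators $T$ and ${}^tT$ have order $1$, and order $-\infty$ for
$|\tau|<2\delta|\eta|$. Consider the Fourier transform
\begin{equation}\label{eq:FT}
\widehat{Tv}(\eta,\tau)=\big\langle v,{}^tT(e^{-i(\eta\cdot y+\tau\cdot s)})
\big\rangle .
\end{equation}
Uniformly for $\|v\|_{-N}\leq1$, it is $O((1+|\eta|+|\tau|)^{N+1})$ everywhere,
and rapidly decreasing for $|\tau|\leq\delta|\eta|$. Hence
\begin{equation}\label{eq:dom}
|\widehat{Tv}(\eta,\tau)|\leq
C_0\|v\|_{-N}\,(1+|\eta|)^{-d-1}(1+|\tau|)^{N+d+2}.
\end{equation}
Since $Yu=Tu$, this proves the first assertion, with
\begin{equation}\label{eq:tr}
\langle Yu(y,\cdot),\phi\rangle=(2\pi)^{-m}\iint e^{i\eta\cdot y}\,
\widehat{Tu}(\eta,\tau)\,\hat\phi(-\tau)\,d\eta\,d\tau .
\end{equation}

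For the second, we note that by (a)
\begin{equation*}
\langle EPu_\lambda,G_\lambda\rangle=
{\sum}_j\langle L_ju_\lambda,{}^t(E\bar L_j)G_\lambda\rangle\longrightarrow0,
\end{equation*}
while
\begin{equation*}
\langle Tu_\lambda,G_\lambda\rangle=(2\pi)^{-m}\iint
\widehat{Tu_\lambda}(\eta,\tau)\,\hat G_\lambda(-\eta,-\tau)\,d\eta\,d\tau .
\end{equation*}
By \eqref{eq:FT} and (c), the integrand converges pointwise to
$\widehat{Tu}(\eta,\tau)\hat\phi(-\tau)$. By (b), $\hat G_\lambda$ decreases
rapidly in $\tau$, uniformly in $\lambda$ and $\eta$. The $u_\lambda$ are
bounded in $\Hs^{-N}(\Omega)$, so \eqref{eq:dom} allows us to use dominated
convergence. The limit is \eqref{eq:tr} at $y=0$.
\end{proof}
Using cutoff functions, we can define the traces $Yu(y,\cdot)$ for an arbitrary
smooth vector field $Y$.

\begin{cor}\label{cor:supp}
Let $Z,Y$ be smooth complex vector fields and $u$ a distribution with $Zu=0$.
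If a smooth function $f$ vanishes on $\supp Yu$, then so does $Zf$.
\end{cor}
\begin{proof}
We may assume that $f$ is real. Suppose that $p\in\supp Yu$ and $Zf(p)\neq0$.
Near $p$ we can take $y=f$ as a coordinate, and then \eqref{eq:nonchar} holds
with $d=1$ for the single field $Z$. So $Yu$ is continuous in $y$. As it
vanishes for $y\neq0$, it vanishes near $p$, a contradiction.
\end{proof}

\section{Perturbations which destroy solutions}\label{s3}
In this section $\Zt$ is a $CR$ structure of type $(n,k)$ on a coordinate patch
$U$, with a frame $L_1,\dots,L_n$. It need not be locally $CR$-embeddable. We
are given $p\in U$ and $\xi_0\in H^0_p(\Zt)$ such that
\begin{equation}\label{eq:lor}
\begin{cases}
\Lf_{\xi_0}\text{ has a positive eigenvalue},\\
\Lf_{\xi_0}\text{ is negative definite on the span of }L_2(p),\dots,L_n(p).
\end{cases}
\end{equation}
We are also given a peak phase $\Phi$ on $U\times\Gamma$, where $\Gamma$ is an
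open neighborhood of $\xi_0$ in $H^0(\Zt)$.

Take coordinates $x=(y,s)\in\R^{2n}\times\R^k$, centered at $p$, in which the
slices $\{y=\text{const}\}$ are transversal to $HM$. This is condition
\eqref{eq:nonchar}, with $d=2n$. Let $S=\{y=0\}$, and write
$\xi_0=\eta_0\cdot dy+\tau_0\cdot ds$. Restriction of covectors is an
isomorphism from $H^0(\Zt)|_S$ to $T^*S$. So there is a unique smooth section
of the form
\begin{equation}\label{eq:xi}
\xi(s)=\eta(s)\cdot dy+\tau_0\cdot ds\in H^0_{(0,s)}(\Zt),
\end{equation}
and it satisfies $\xi(0)=\xi_0$.

\subsection{Approximate solutions of the transposed system}
\begin{lem}\label{lem:X}
Near $p$ there is a vector field
\begin{equation*}
X={\sum}_{j=1}^nc_jL_j+R,\qquad\text{with}\quad
c_1(p)\neq0,\quad R\text{ flat on }S,\quad {}^tX=-X,
\end{equation*}
and a peak phase $\Psi$, defined at the covectors $-\xi(s)$ for small $s$, such
that $X\Psi(\cdot,-\xi(s))=0$.
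\end{lem}
\begin{proof}
Take $z_1,\dots,z_\nu$ and $L'_j$ as in Lemma~\ref{lem:formal}, and
$v\in\mathbf{Z}_pM$ with $\Lf_{\xi_0}(v,v)>0$. Choose smooth complex functions
$z_{\nu+1},\dots,z_{m-1}$ so that $dz_1(p),\dots,dz_{m-1}(p)$ is a basis of the
annihilator of $v$. Define $X$ by
\begin{equation*}
df\wedge dz_1\wedge\dots\wedge dz_{m-1}=(Xf)\,dx_1\wedge\dots\wedge dx_m .
\end{equation*}
By Stokes' formula ${}^tX=-X$. We have $Xz_j=0$ for $j\leq m-1$, and $X(p)$ is
a non zero multiple of $v$. In particular
$X=\sum c_jL'_j=\sum c_jL_j+R$, with $R$ flat on $S$. By \eqref{eq:lor}, $v$ is
not in the span of $L_2(p),\dots,L_n(p)$, and so $c_1(p)\neq0$.

Near $p$, the field $X$ generates a $CR$ structure of $CR$ dimension one, with
the $CR$-chart $z_1,\dots,z_{m-1}$. As $R$ is flat on $S$, the covectors
$-\xi(s)$ annihilate $X$, and the Levi form of this structure at $-\xi_0$ is
negative. Lemma~\ref{lem:peak} provides $\Psi$.
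\end{proof}

Let $\Omega=\Omega'\times\Omega''$ be a product of small balls centered at $0$.
We take it so small that $c_1\neq0$ on $\bar\Omega$, and that all the objects
above are defined for $x$ near $\bar\Omega$ and $s$ near $\bar\Omega''$. Given
$\beta_1,\beta_2\in\Ci_0(\Omega'')$, choose $\chi\in\Ci_0(\Omega)$ equal to $1$
near $\{0\}\times\supp\beta_2$, and put
\begin{align}
g_\lambda(x)&=\lambda^{k/2}\int
e^{-\lambda\Phi(x,\xi(s'))+i\lambda\tau_0\cdot s'}\,\beta_1(s')\,ds',
\label{eq:g}\\
h_\lambda(x)&=\lambda^{k/2}\chi(x)\int
e^{-\lambda\Psi(x,-\xi(s''))-i\lambda\tau_0\cdot s''}\,\beta_2(s'')\,ds''.
\label{eq:h}
\end{align}

\begin{lem}\label{lem:err}
The functions $e_\lambda=\sum_j{}^tL_j(c_jh_\lambda)\in\Ci_0(\Omega)$ are
$O(\lambda^{-\infty})$, together with all their derivatives.
\end{lem}
\begin{proof}
We have $e_\lambda=-Xh_\lambda-{}^tRh_\lambda$. The integral in \eqref{eq:h} is
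annihilated by $X$, and on $\supp d\chi$ its phase has real part bounded below
by a positive constant. So $Xh_\lambda$ and its derivatives are exponentially
small. Next, by \eqref{eq:peak},
\begin{equation*}
|\partial^\alpha h_\lambda(y,s)|\leq
C_\alpha\lambda^{|\alpha|+k/2}e^{-c\lambda|y|^2}.
\end{equation*}
All derivatives of the coefficients of ${}^tR$ are $O(|y|^{2j})$ for every $j$,
and $|y|^{2j}e^{-c\lambda|y|^2}\leq C_j\lambda^{-j}$. This gives the estimate
for ${}^tRh_\lambda$.
\end{proof}

The oscillations of $g_\lambda$ and $h_\lambda$ cancel in their product.

\begin{lem}\label{lem:conc}
There is a nowhere vanishing $\gamma\in\Ci(\Omega'')$, independent of
$\beta_1$, $\beta_2$, $\chi$, such that
$G_\lambda=\lambda^nc_1g_\lambda h_\lambda$ concentrates to
$\gamma\beta_1\beta_2$.
\end{lem}
\begin{proof}
Property (a) holds because both phases have non negative real part. Substitute
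$s'=s+\sigma'$, $s''=s+\sigma''$, and set
$\rho=(y,\sigma',\sigma'')\in\R^{2n+2k}$. Then
\begin{equation}\label{eq:G}
G_\lambda(y,s)=\lambda^{n+k}\iint A(s,\rho)\,e^{-\lambda\Theta(s,\rho)}\,
d\sigma'\,d\sigma'',
\end{equation}
where
\begin{align*}
A(s,\rho)&=(\chi c_1)(y,s)\,\beta_1(s+\sigma')\,\beta_2(s+\sigma''),\\
\Theta(s,\rho)&=\Phi\big((y,s),\xi(s+\sigma')\big)
+\Psi\big((y,s),-\xi(s+\sigma'')\big)-i\tau_0\cdot(\sigma'-\sigma'').
\end{align*}
The function $\Theta$ is smooth on the closure of the convex set where
$y\in\Omega'$ and $s,\,s+\sigma',\,s+\sigma''\in\Omega''$, and $A$ has compact
support in this set. By \eqref{eq:peak} and \eqref{eq:xi}, the first two terms
of $\Theta$ are, up to $O(|\rho|^2)$,
\begin{equation*}
-i\big(\eta(s)\cdot y-\tau_0\cdot\sigma'\big)\qquad\text{and}\qquad
i\big(\eta(s)\cdot y-\tau_0\cdot\sigma''\big).
\end{equation*}
Hence, for all $s$,
\begin{equation*}
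\Theta(s,0)=0,\qquad\partial_\rho\Theta(s,0)=0,\qquad
\re\Theta(s,\rho)\geq c|\rho|^2 .
\end{equation*}
Differentiating the two identities in $s$ and using Taylor's formula, we get
$|\partial_s^\alpha\Theta|\leq C_\alpha|\rho|^2$. Therefore
\begin{equation*}
|\partial_s^\alpha(Ae^{-\lambda\Theta})|\leq
C'_\alpha(1+\lambda|\rho|^2)^{|\alpha|}e^{-c\lambda|\rho|^2}.
\end{equation*}
The integral of the right hand side over $\R^{2n+2k}$ is a constant times
$\lambda^{-n-k}$. This proves (b).

For (c), multiply \eqref{eq:G} by $\psi$, integrate, and replace $\rho$ by
$\lambda^{-1/2}\rho$. Let $\Theta_2(s,\cdot)$ be the quadratic part of
$\Theta(s,\cdot)$ at $0$. By dominated convergence the limit is
$\int\gamma\beta_1\beta_2\,\psi(0,s)\,ds$, with
\begin{equation*}
\gamma(s)=c_1(0,s)\int_{\R^{2n+2k}}e^{-\Theta_2(s,\rho)}\,d\rho .
\end{equation*}
The symmetric matrix of $\Theta_2(s,\cdot)$ has positive definite real part.
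So the last integral is smooth in $s$, and its square is $\pi^{2n+2k}$ divided
by the determinant of that matrix. In particular it does not vanish.
\end{proof}

\subsection{The obstruction to persistence}
\begin{prop}\label{prop:key}
Let $\Zt$, $p$, $\xi_0$, $\Phi$ be as at the beginning of this section. Let $Y$
be a smooth complex vector field on $U$, let $B\Subset U$ be an open
neighborhood of $p$, and let $u\in\Hs^{-N}(B)$ be a solution of $\Zt$. Assume
that, for every $\Phi$-sequence $(b_\lambda)$, there are distributions
$u_\lambda$, defined for large $\lambda$ and converging weakly to $u$ in
$\Hs^{-N}(B)$, such that
\begin{equation}\label{eq:pert}
(L_1+b_\lambda Y)u_\lambda=0,\qquad L_2u_\lambda=\dots=L_nu_\lambda=0
\quad\text{on }B .
\end{equation}
Then $Yu=0$ near $p$.
\end{prop}
\begin{proof}
We take $\Omega\Subset B$ and show first that $Yu(0,\cdot)=0$ on $\Omega''$.
Given $\phi\in\Ci_0(\Omega'')$, choose $\beta_1=1$ on $\supp\phi$ and
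$\beta_2=\phi/\gamma$. Set
\begin{equation*}
\epsilon_\lambda=\|e_\lambda\|_N^{1/2}+2^{-\lambda},\qquad
b_\lambda=\epsilon_\lambda g_\lambda .
\end{equation*}
By Lemma~\ref{lem:err}, $\epsilon_\lambda=O(\lambda^{-\infty})$. So by
\eqref{eq:g}, $(b_\lambda)$ is a $\Phi$-sequence. Let $u_\lambda$ be the
corresponding solutions of \eqref{eq:pert}. They are bounded in $\Hs^{-N}(B)$,
and
\begin{equation*}
\langle u_\lambda,e_\lambda\rangle
={\sum}_j\langle L_ju_\lambda,c_jh_\lambda\rangle
=-\epsilon_\lambda\langle Yu_\lambda,c_1g_\lambda h_\lambda\rangle .
\end{equation*}
It follows that
\begin{equation*}
|\langle Yu_\lambda,G_\lambda\rangle|\leq
C\lambda^n\|e_\lambda\|_N/\epsilon_\lambda\leq
C\lambda^n\|e_\lambda\|_N^{1/2}\longrightarrow0 .
\end{equation*}
On the other hand, $L_1u_\lambda=-b_\lambda Yu_\lambda$ is
$O(\lambda^{-\infty})$ in $\Hs^{-N-1}(\Omega)$, and $G_\lambda$ concentrates to
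$\phi$ by Lemma~\ref{lem:conc}. Apply Lemma~\ref{lem:trace} to $\chi_1Y$, where
$\chi_1\in\Ci_0(\Omega)$ equals $1$ near $\supp\chi$. We obtain
$\langle Yu(0,\cdot),\phi\rangle=0$, as claimed.

Condition \eqref{eq:lor} is open. So the hypotheses also hold at every point
$p'$ close to $p$, with a covector of $\Gamma$ close to $\xi_0$. We repeat the
argument in the same coordinates, translated to $p'$, and find that the trace
of $Yu$ on the slice through $p'$ vanishes near $p'$. Thus all the traces
$Yu(y,\cdot)$ vanish on a fixed neighborhood of $p$, and so does $Yu$.
\end{proof}

\section{Involutive systems whose solutions are all constant}\label{s4}
We now construct a family of formally integrable systems which is large enough
for Proposition~\ref{prop:key} to apply to each of its members.

Let $\Zt$ be a $CR$ structure of type $(n,k)$ which is Lorentzian and locally
$CR$-embeddable at $p_0$. Fix $\xi_0\in H^0_{p_0}(\Zt)$ for which $\Lf_{\xi_0}$
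has signature $(1,n-1)$, and a $CR$-chart $z_1,\dots,z_\nu$ vanishing at $p_0$.
The restrictions of the $d\bar z_j(p_0)$ span the dual of $\mathbf{Z}_{p_0}M$.
After a linear change of the chart, we may therefore assume that
$d\bar z_1,\dots,d\bar z_n$ give a basis of this dual, and that $\Lf_{\xi_0}$
is negative definite on $\mathbf{Z}_{p_0}M\cap\ker d\bar z_1$. Near $p_0$, let
\begin{equation*}
Y_1,\dots,Y_\nu,L_1,\dots,L_n\quad\text{be the frame dual to}\quad
dz_1,\dots,dz_\nu,d\bar z_1,\dots,d\bar z_n .
\end{equation*}
These fields commute, since the forms are closed. The fields $L_1,\dots,L_n$
generate $\Zt$, and $L_2,\dots,L_n$ generate a $CR$ structure $\Wt$ with the
$CR$-chart $z_1,\dots,z_\nu,\bar z_1$.

Lemma~\ref{lem:peak} gives a peak phase $\Phi$ on $U_0\times\Gamma$,
annihilated by $L_2,\dots,L_n$, where $\Gamma$ is an open neighborhood of
$\xi_0$ in $H^0(\Wt)$. Extend $\xi_0$ to a smooth section of $H^0(\Zt)$. Fix a
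coordinate ball $U\Subset U_0$ about $p_0$ such that, on $\bar U$, this section
takes values in $\Gamma$ and satisfies \eqref{eq:lor}.

Consider the Fr\'echet space
\begin{equation*}
\mathcal{A}=\{b\in\Ci(\bar U)\mid L_2b=\dots=L_nb=0,\;
b\text{ is flat on }\{z_1=0\}\}.
\end{equation*}
Fix an integer $r$ with $0\leq r<\nu$. For
$a=(a_{r+1},\dots,a_\nu)\in\mathcal{A}^{\nu-r}$, let $\Zt^a$ be the system on
$U$ generated by
\begin{equation}\label{eq:Za}
L_1^a=L_1+{\sum}_{j=r+1}^\nu a_jY_j,\quad L_2,\;\dots,\;L_n .
\end{equation}
This is a continuous family, with $\Zt^0=\Zt$. Each $\Zt^a$ contains $\Wt$, has
the solutions $z_1,\dots,z_r$, and agrees with $\Zt$ to infinite order along
$\{z_1=0\}$.

\begin{lem}\label{lem:family}
There is an open neighborhood $\mathcal{U}$ of $0$ in $\mathcal{A}^{\nu-r}$
such that, for $a\in\mathcal{U}$, $\Zt^a$ is a $CR$ structure of type $(n,k)$,
and at each $p\in U$ some covector in $\Gamma\cap H^0_p(\Zt^a)$ satisfies
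\eqref{eq:lor} for the frame \eqref{eq:Za}.
\end{lem}
\begin{proof}
For $i\geq2$ we have $[L_i,L_1^a]=\sum_j(L_ia_j)Y_j=0$. So $\Zt^a$ is formally
integrable for every $a$. If $a$ is uniformly small, the fields \eqref{eq:Za}
and their conjugates are independent on $\bar U$. Project the section chosen
above orthogonally onto $H^0(\Zt^a)$. The resulting section lies in $H^0(\Wt)$,
and converges uniformly to the original one as $a\to0$. The Levi form depends
continuously on the covector and on the $1$-jet of the frame. So the statement
follows from the compactness of $\bar U$.
\end{proof}

\begin{prop}\label{prop:generic}
For $a$ in a residual subset of $\mathcal{U}$, every solution $u$ of $\Zt^a$,
on any open subset of $U$, satisfies
\begin{equation}\label{eq:du}
du={\sum}_{j=1}^r(Y_ju)\,dz_j .
\end{equation}
In particular, $du=0$ if $r=0$.
\end{prop}
\begin{proof}
Take $a$ in the residual set of Lemma~\ref{lem:fort}. Let $u$ be a solution of
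$\Zt^a$ on an open set $V\subset U$, and fix $j>r$.

Let $p\in V$ be a point with $z_1(p)\neq0$, and choose
$\kappa\in\Ci_0(\C\setminus\{0\})$ equal to $1$ near $z_1(p)$. We restrict
$\Phi$ to the covectors in $\Gamma\cap H^0(\Zt^a)$, an open subset of
$H^0(\Zt^a)$. Let $(b_\lambda)$ be a $\Phi$-sequence. Formula \eqref{eq:seq}
defines $b_\lambda$ on all of $U_0$, and $b_\lambda\to0$ in $\Ci(\bar U)$. Both
$b_\lambda$ and $\kappa(z_1)$ are annihilated by $L_2,\dots,L_n$. Hence
$\kappa(z_1)b_\lambda$ belongs to $\mathcal{A}$, and tends to $0$ there.

Adding $\kappa(z_1)b_\lambda$ to the component $a_j$, we obtain a sequence
which converges to $a$, and which lies in $\mathcal{U}$ for large $\lambda$. On
a fixed neighborhood of $p$, the corresponding systems are generated by
$L_1^a+b_\lambda Y_j,L_2,\dots,L_n$. Since $u$ is persistent at $p$,
Proposition~\ref{prop:key} applies to $\Zt^a$, and gives $Y_ju=0$ near $p$.

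Thus $\bar z_1$ vanishes on $\supp Y_ju$. By Corollary~\ref{cor:supp}, so does
$L_1^a\bar z_1=1$. Hence $Y_ju=0$ on $V$ for all $j>r$. The equations for $u$
now reduce to $L_1u=\dots=L_nu=0$, and \eqref{eq:du} follows.
\end{proof}

This yields our main result.

\begin{thm}\label{thm:main}
Let $\Zt$ be a $CR$ structure of type $(n,k)$ on $M$ which is Lorentzian at
$p_0$. There is an open neighborhood $U$ of $p_0$ with the following
properties.
\begin{enumerate}
\item There is a $CR$ structure of type $(n,k)$ on $U$, Lorentzian at all
points and agreeing with $\Zt$ to infinite order at $p_0$, for which every
distribution solution on a connected open subset of $U$ is constant.
\item For each $r$ with $1\leq r<n+k$, there is a $CR$ structure of type
$(n,k)$ on $U$, Lorentzian at all points and agreeing with $\Zt$ to infinite
order at $p_0$, which has smooth solutions $z_1,\dots,z_r$ with everywhere
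independent differentials, and for which every distribution solution $u$ on an
open subset of $U$ satisfies $du\wedge dz_1\wedge\dots\wedge dz_r=0$.
\item If $\Zt$ is locally $CR$-embeddable at $p_0$, the structures in
{\rm(1)} and {\rm(2)} can be taken arbitrarily close to $\Zt$ in the $\Ci$
topology on $\bar U$.
\end{enumerate}
\end{thm}
\begin{proof}
In the locally $CR$-embeddable case, all the statements follow from
Lemma~\ref{lem:family} and Proposition~\ref{prop:generic}, because a residual
subset of $\mathcal{U}$ is dense. In general, we first replace $\Zt$ by the
structure of Lemma~\ref{lem:formal}. This is locally $CR$-embeddable and has
the same Taylor series at $p_0$, hence also the same Levi forms at $p_0$.
\end{proof}

\begin{cor}
The structures of Theorem~\ref{thm:main} are not locally $CR$-embeddable at any
point of $U$, even by maps of class $\mathcal{C}^1$. For those in {\rm(1)},
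every $CR$ map from a connected open subset of $U$ to a complex manifold is
constant. \qed
\end{cor}

\section{Distribution solutions of a single equation}\label{s5}
For one vector field there is no integrability condition, and we can perturb
globally. Let $\mathfrak{X}^{\C}(M)$ be the Fr\'echet space of smooth complex
vector fields on $M$. The following theorem is proved in
\cite[Theorem 1.1]{HN13} for solutions of class $\mathcal{C}^{1+\epsilon}$.

\begin{thm}\label{thm:scalar}
Let $m\geq3$. For $L$ in a residual subset of $\mathfrak{X}^{\C}(M)$, every
distribution solution of $Lu=0$ on a connected open subset of $M$ is constant.
\end{thm}

Write $L=V+iW$, with $V$ and $W$ real. We have to exclude that $du$ is
supported in the set where $V$, $W$, $[V,W]$ are dependent, and for this we use
a lemma.

\begin{lem}\label{lem:thom}
For $L$ in a residual subset of $\mathfrak{X}^{\C}(M)$, the following holds at
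each $p\in M$. In suitable local coordinates, there are a $3\times3$ minor $f$
of the matrix $(V,W,[V,W])$ and an integer $h\geq0$ such that $V^hf(p)\neq0$ or
$W^hf(p)\neq0$.
\end{lem}
\begin{proof}
By Thom's transversality theorem \cite[Chapter 3]{Hi76}, the fields whose jets
avoid a given finite union of submanifolds of codimension greater than $m$ form
a residual set. The condition $V(p)=W(p)=0$ has codimension $2m$. On the
$(m+1)$-jets with $V(p)\neq0$, the map
\begin{equation}\label{eq:jets}
(V,W)\longmapsto(V,W,\ad_VW,\dots,\ad_V^{m+1}W)(p)\in(T_pM)^{m+3}
\end{equation}
is a submersion. Indeed, in coordinates with $V=\partial/\partial x_1$ the last
$m+2$ entries are the $\partial_1^jW(p)$, which can be varied freely while $V$
is kept fixed. The $m\times(m+3)$ matrices of rank at most $2$ form a finite
union of submanifolds of codimension at least $(m-2)(m+1)>m$. The same applies
with $V$ and $W$ exchanged. So, for $L$ in a residual set and for each $p$, we
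may assume that $V(p)\neq0$ and that \eqref{eq:jets} has rank at least $3$.

Take coordinates centered at $p$ with $V=\partial/\partial x_1$. Let
$w(t)\in\R^{m-1}$ consist of the last $m-1$ components of $W(t,0,\dots,0)$. Its
Taylor coefficients $w_0,w_1,\dots$ span a space of dimension at least $2$. Let
$w_i$ be the first which is not zero, and $w_j$ the first which is not a
multiple of $w_i$. Then
\begin{equation*}
w(t)\wedge w'(t)=(j-i)\,t^{i+j-1}\,w_i\wedge w_j+O(t^{i+j}).
\end{equation*}
The components of $w\wedge w'$ are minors of $(V,W,[V,W])$ along the
$x_1$-axis. So we can take $h=i+j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
The systems generated by the $L\in\mathfrak{X}^{\C}(M)$ form a continuous
family. Take $L$ in the residual sets of Lemmas~\ref{lem:fort} and
\ref{lem:thom}, and let $u$ be a local solution.

Let $p$ be a point of the domain of $u$ where $V$, $W$, $[V,W]$ are
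independent. On a coordinate patch $U$ about $p$, the field $L$ generates a
$CR$ structure of type $(1,m-2)$, and \eqref{eq:lor} holds for some $\xi_0$. We
use the peak phase $\Phi(x,\xi)=-i\xi\cdot(x-q)+|x-q|^2$. If $Y$ has compact
support in $U$ and $(b_\lambda)$ is a $\Phi$-sequence, then
$L+b_\lambda Y\to L$ in $\mathfrak{X}^{\C}(M)$. By persistence and
Proposition~\ref{prop:key}, $Yu=0$ near $p$. Hence $du=0$ near $p$.

Therefore, for any vector field $Y$, all the $3\times3$ minors of $(V,W,[V,W])$
vanish on $\supp Yu$. By Corollary~\ref{cor:supp}, if a real function $f$
vanishes on this set, so do $Vf$ and $Wf$. Iterating, and using
Lemma~\ref{lem:thom}, we find that $\supp Yu$ is empty.
\end{proof}

\section{A nowhere solvable structure on the compact quadric}\label{s6}
The construction of \S\ref{s4} becomes global on the Lorentzian quadric, which
is fibered in spheres over the projective line. Let $\nu=n+1\geq2$. In
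homogeneous coordinates $\zeta_0$, $\zeta_1$,
$\zeta'=(\zeta_2,\dots,\zeta_\nu)$ of $\mathbb{CP}^\nu$, set
\begin{equation*}
K=\{|\zeta'|^2\leq|\zeta_0|^2+|\zeta_1|^2\},\qquad Q=\partial K .
\end{equation*}
Let $K_0$, $Q_0$ be the parts of $K$, $Q$ where $\zeta_0\neq0$. There we put
\begin{equation*}
z_j=\zeta_j/\zeta_0,\qquad z'=(z_2,\dots,z_\nu),\qquad
\omega=(1+|z_1|^2)^{-1/2}z' .
\end{equation*}
The map $(z_1,\omega)$ identifies $K_0$ with $\C\times\{|\omega|\leq1\}$, and
$Q_0$ with $\C\times S^{2n-1}$. Let $\Zt$ be the standard $CR$ structure of
$Q$, and let $\Wt\subset\Zt$ consist of the fields tangent to the fibers of
$[\zeta_0:\zeta_1]:Q\to\mathbb{CP}^1$. On $Q_0$, $\Wt$ is the annihilator of
the independent forms $dz_1,\dots,dz_\nu,d\bar z_1$.

\subsection{The family of structures}
Let $\mathcal{A}$ be the Fr\'echet space of the $T^{1,0}$-valued $(0,1)$-forms
$a$ which are smooth on $K$, flat on $\{\zeta_0=0\}$, and on $K_0$ have the
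form
\begin{equation*}
a=d\bar z_1\otimes{\sum}_{j=1}^\nu a_j\frac{\partial}{\partial z_j},
\qquad\text{with}\quad\frac{\partial a_j}{\partial\bar z_l}=0\quad
\text{for }l\geq2 .
\end{equation*}
For small $a$, the bundle $\{Z+a(Z)\mid Z\in T^{0,1}\mathbb{CP}^\nu|_K\}$ is
the $(0,1)$-bundle of an almost complex structure $J_a$ on $K$. On $K_0$ it is
spanned by the commuting fields
\begin{equation*}
\frac{\partial}{\partial\bar z_1}+{\sum}_ja_j\frac{\partial}{\partial z_j},
\quad\frac{\partial}{\partial\bar z_2},\;\dots,\;
\frac{\partial}{\partial\bar z_\nu}.
\end{equation*}
So $J_a$ is formally integrable on $K_0$, and by continuity on $K$. The $CR$
structures $\Zt^a$ induced on $Q$ form a continuous family, and they all
contain $\Wt$. On $Q_0$, $\Zt^a$ is the annihilator of the forms
$dz_j-a_j\,d\bar z_1$.

Near a point of $Q_0$, complete $dz_1,\dots,dz_\nu,d\bar z_1$ to a coframe of
$Q$, and let $Y_1,\dots,Y_\nu,L_1,\dots,L_n$ be the dual frame. Then $\Zt^a$ is
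generated by the fields \eqref{eq:Za}, with $r=0$.

Let $V$ be the generator of the circle action $\zeta'\mapsto e^{i\theta}\zeta'$
on $Q$.

\begin{lem}\label{lem:Q}
For $a$ in an open neighborhood $\mathcal{U}$ of $0$ in $\mathcal{A}$, there is
a section $\xi^a$ of $H^0(\Zt^a)$ with $\xi^a(V)=1$. At each point its Levi
form has a positive eigenvalue and is negative definite on $\Wt$.
\end{lem}
\begin{proof}
Since $Q$ is compact, it suffices to treat $a=0$. By the symmetry which
exchanges $\zeta_0$ and $\zeta_1$, it suffices to work on $Q_0$. There
\begin{equation*}
\xi^0=\frac{\im(\bar z'\cdot dz'-\bar z_1\,dz_1)}{|z'|^2},\qquad
\Lf_{\xi^0}(Z,Z)=\frac{|Z\bar z_1|^2-|Z\bar z'|^2}{|z'|^2}.
\end{equation*}
This form is negative definite on $\Wt$. As $|z_1|<|z'|$ on $Q_0$, it is
positive on the tangent field
\begin{equation}\label{eq:Zpos}
Z=\frac{\partial}{\partial\bar z_1}+\frac{z_1}{|z'|^2}
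{\sum}_{l=2}^\nu\bar z_l\frac{\partial}{\partial\bar z_l}.
\end{equation}
This proves the lemma.
\end{proof}

\subsection{A global peak phase}
Let $\vartheta=\im(\bar\omega\cdot d\omega)$, so that
$\bar\omega\cdot d\omega=i\vartheta$ on $Q_0$. The covectors of $H^0_q(\Wt)$,
for $q\in Q_0$, are
\begin{equation*}
\xi=t\,\vartheta+\re(\alpha\,dz_1),\qquad\text{with}\quad
t=\xi(V)\in\R,\quad\alpha\in\C .
\end{equation*}
Let $\Gamma$ be the open set where $t>0$. It contains the values of all the
$\xi^a$ on $Q_0$. For $\xi\in\Gamma$ and $x\in K_0$, define
\begin{equation*}
\Phi(x,\xi)=t\big(1-\omega(x)\cdot\bar\omega(q)\big)
-i\re\big(\alpha(z_1(x)-z_1(q))\big)+|z_1(x)-z_1(q)|^2 .
\end{equation*}
This function is holomorphic in $z'$, and $\re\Phi\geq0$ on $K_0$. Its
restriction to $Q_0$ vanishes at $q$, has differential $-i\xi$ there, and has
real part
\begin{equation*}
\tfrac{t}{2}\,|\omega(x)-\omega(q)|^2+|z_1(x)-z_1(q)|^2 .
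\end{equation*}
So it is a peak phase near each pair $(q,\xi)$.

Take $a\in\mathcal{U}$ in the residual set of Lemma~\ref{lem:fort}. Let $u$ be
a local solution of $\Zt^a$, and $p\in Q_0$ a point of its domain. Choose
$\kappa\in\Ci_0(\C)$ equal to $1$ near $z_1(p)$. The function $\kappa(z_1)$ has
compact support in $K_0$. Hence, for every $\Phi$-sequence, extended to $K_0$
by \eqref{eq:seq}, and for every $j$, the forms
\begin{equation*}
\kappa(z_1)\,b_\lambda\;d\bar z_1\otimes\partial/\partial z_j
\end{equation*}
belong to $\mathcal{A}$ and tend to $0$. Adding them to $a$ replaces $L_1^a$ by
$L_1^a+b_\lambda Y_j$ near $p$. By persistence, Lemma~\ref{lem:Q} and
Proposition~\ref{prop:key}, we have $Y_ju=0$ near $p$ for all $j$. Therefore
$du=0$ near $p$.

It follows that $du$ is supported in $D=Q\cap\{\zeta_0=0\}$. The function
$f=\bar\zeta_0/\bar\zeta_1$ is smooth near $D$ and vanishes on $D$. Exchanging
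$\zeta_0$ and $\zeta_1$ in \eqref{eq:Zpos}, we get a section $Z$ of $\Zt$ near
$D$ with $Zf=1$. The structures $\Zt^a$ and $\Zt$ have the same fibers over
$D$. So at each point of $D$, some section of $\Zt^a$ does not annihilate $f$,
and Corollary~\ref{cor:supp} gives $du=0$. Since the residual set contains
elements arbitrarily close to $0$, we arrive at the following statement.

\begin{thm}\label{thm:global}
For every $\nu\geq2$ there are Lorentzian $CR$ structures of type $(\nu-1,1)$
on the compact quadric $Q\subset\mathbb{CP}^\nu$, arbitrarily $\Ci$-close to
the standard one, for which every distribution solution on a connected open
subset of $Q$ is constant. They are induced by formally integrable almost
complex structures on $K$, which are smooth up to the boundary and arbitrarily
$\Ci$-close to the standard one. \qed
\end{thm}

\begin{cor}
For these complex structures on $K$, no boundary point has a neighborhood with
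holomorphic coordinates of class $\mathcal{C}^1$ up to the boundary.
\end{cor}
\begin{proof}
The restrictions of such coordinates to $Q$ would be solutions of $\Zt^a$, and
they could not all be locally constant.
\end{proof}

\end{document}
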